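\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\bin}{Bin}
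\DeclareMathOperator{\pgw}{PGW}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp noise sensitivity of critical random graphs]{Sharp noise sensitivity of the largest components of critical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resample each edge of the random graph $\cG(n,p)$, $p=(1+\lambda n^{-1/3})/n$, with probability $\epsilon$. By work of Lubetzky and Peled and of Frilet, the scaling limits of the largest components before and after the noise are independent when $\epsilon^3n\to\infty$.

We prove that in this regime \emph{every} Boolean function of the $j$ largest components, viewed as labelled graphs, is noise sensitive, whether or not it is visible in a scaling limit. We also determine the largest possible covariance, up to a constant factor, for all $n^{-1/3}\le\epsilon<1$. For functions of the sizes or of the vertex sets it is $(1-\epsilon)/(\epsilon n^{1/3})$, and the event that the largest component has more than $an^{2/3}$ vertices attains this order. For arbitrary functions it is larger by a factor of exactly $\log(2+\min\{1/\epsilon,\log(\epsilon n^{1/3})\})$, an iterated logarithm when $\epsilon\le1/\log n$.
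\end{abstract}

\maketitle

\section{Introduction}

Let $\omega$ be a vector of independent bits, and obtain $\omega^\epsilon$ by redrawing each bit independently with probability $\epsilon$. Following Benjamini, Kalai and Schramm~\cite{BKS}, a sequence of Boolean functions $f_n$ is called \emph{$\epsilon_n$-noise sensitive} if $\cov(f_n(\omega),f_n(\omega^{\epsilon_n}))\to0$. The quantitative theory asks how small $\epsilon_n$ may be and how fast the covariance decays. For crossings in critical planar percolation, Schramm and Steif~\cite{SS} gave polynomial bounds, and Garban, Pete and Schramm~\cite{GPS} gave sharp ones.

In this paper the bits are the edges of $G\sim\cG(n,p)$ in the critical window,
\[ p=(1+\lambda n^{-1/3})/n\qquad\text{for fixed }\lambda\in\R. \]
Let $\cC_1,\cC_2,\ldots$ be the components of $G$ in decreasing order of size, with ties broken by the smallest vertex. Aldous~\cite{Aldous} found the limit law of the sizes scaled by $n^{-2/3}$, and Addario-Berry, Broutin and Goldschmidt~\cite{ABG} found the scaling limit of the components as metric spaces.

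Lubetzky and Steif~\cite{LS} showed that containing a cycle of length of order $n^{1/3}$ is noise sensitive for $\epsilon\gg n^{-1/3}$. Roberts and \c{S}eng\"ul~\cite{RS} proved the same for the event $|\cC_1|\ge an^{2/3}$ when $\epsilon\gg n^{-1/6}$, and conjectured that the threshold is $n^{-1/3}$. Lubetzky and Peled~\cite{LP} confirmed this. They proved that the rescaled size vectors of $G$ and $G^\epsilon$ converge to independent limits if $\epsilon^3n\to\infty$, and are asymptotically equal if $\epsilon^3n\to0$. They obtained the same dichotomy for the metric spaces, assuming $\epsilon\ge n^{-1/3+\delta}$ on the sensitive side, and Frilet~\cite{Frilet} covered the remaining range (see~\cite[\S1.2]{IP}). Rossignol~\cite{Rossignol} described the limit when $\epsilon\asymp n^{-1/3}$, and Israeli and Peled~\cite{IP} treated the minimum spanning tree. The coupling of~\cite{LP} was recently used in~\cite{BBR,FKR} to study exceptionally large components in the dynamical graph.

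The results of~\cite{LP,Frilet} are statements about weak convergence. They therefore apply only to continuity sets of the limit. They do not cover, for instance, whether $\cC_1$ has more leaves than is typical for its size, or whether it meets a given set of $n^{1/3}$ vertices. They also give no rate. The revealment method of~\cite{SS}, used in~\cite{RS}, does give a rate, but at best one of order $1/(\epsilon^2n^{1/3})$, which is trivial for $\epsilon\le n^{-1/6}$.

Our first result gives the exact rate for the component sizes and needs no continuity assumption. Throughout, $n$ is large, and the constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on the fixed parameters $\lambda$, $j$ and $a$. Boolean functions take values in $\{0,1\}$ and may depend on $n$ and $\epsilon$.

\begin{maintheorem}\label{thm:1}
Fix $\lambda\in\R$, $j\ge1$ and $a>0$, and let $n^{-1/3}\le\epsilon<1$.
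\begin{enumerate}[(i)]
\item Every Boolean function $f$ of the vertex sets of $\cC_1,\ldots,\cC_j$, and in particular of their sizes, satisfies
\[ \cov\big(f(G),f(G^\epsilon)\big)\lesssim\frac{1-\epsilon}{\epsilon n^{1/3}}. \]
\item The function $f=\one_{\{|\cC_1|>an^{2/3}\}}$ satisfies the matching lower bound.
\end{enumerate}
\end{maintheorem}

It is natural to guess that the same bound holds for all functions of the largest components. Our second result shows that the threshold is indeed still $n^{-1/3}$, but that the guess is false, and it identifies the exact correction. For $1\le k\le n^{1/3}$ put
\[ L(k)=\log\Big(2+\min\big\{k,\ \log(n^{1/3}/k)\big\}\Big). \]

\begin{maintheorem}\label{thm:2}
Fix $\lambda\in\R$ and $j\ge1$, and let $n^{-1/3}\le\epsilon<1$.
\begin{enumerate}[(i)]
\item Every Boolean function $f$ of the labelled graphs $\cC_1,\ldots,\cC_j$ satisfies
\[ \cov\big(f(G),f(G^\epsilon)\big)\lesssim\frac{1-\epsilon}{\epsilon n^{1/3}}\,L(1/\epsilon). \]
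\item Some Boolean function of $\cC_1$ satisfies the matching lower bound.
\end{enumerate}
\end{maintheorem}

In particular, if $\xi=\epsilon^3n\to\infty$ and $\epsilon\le1/\log n$, the largest covariance has order $\xi^{-1/3}\log\log\xi$.

By Cauchy--Schwarz in the Fourier basis, the bound in Part~(i) also holds for $|\cov(f(G),g(G^\epsilon))|$, for any two such functions $f,g$. Consequently, if $\epsilon^3n\to\infty$ and a statistic of $\cC_1,\ldots,\cC_j$ converges in law in some Polish space, then its values before and after the noise converge jointly to two independent copies. This contains the sensitivity theorems of~\cite{LP,Frilet} for $\cG(n,p)$, since there the marginals are tight and the limit is determined by finitely many components at a time. Some restriction to large components is needed: whether the number of isolated vertices exceeds its median is read from the component sizes, and is not noise sensitive. We keep $j$ fixed and do not track the dependence on it.

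The proofs start from the \emph{common core} of~\cite{LP}, a subcritical graph from which $G$ is obtained by sprinkling, whose largest relevant components have size about $\epsilon^{-2}$. The graphs $\cC_1,\ldots,\cC_j$ can be found by revealing the core components of about $\epsilon n^{2/3}$ uniformly random vertices. A core component of size $\epsilon^{-2}$ is thus seen with probability about $1/(\epsilon n^{1/3})$. For independent pieces, this probability would bound the correlation (see, e.g., Galicza and Pete~\cite{GP}). To deal with the dependence, we test $f$ against a low-degree polynomial and use, as in~\cite{SS}, that revealing bits does not raise its degree. This reduces both upper bounds to an estimate for sums over the components of a subcritical graph.

The factor $L$ comes from rare trees that remain unusually large under the noise. We quantify this through a Markov chain $(T_i)$ that repeatedly prunes and regrows a Galton--Watson tree at rate $\epsilon$. We show that $\E\prod_{i\le m}|T_i|$ grows like $(\epsilon^{-2}\log m)^m$ for $m\le1/\epsilon$. A bounded function can detect such events only for $m$ up to about $\log\xi$, which explains the iterated logarithm.

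Section~\ref{sec:core} reduces the upper bounds to a bound on low-degree Fourier weight. Section~\ref{sec:sub} studies the tree-valued chain and the subcritical graph. Section~\ref{sec:thm1} proves Theorem~\ref{thm:1} together with Theorem~\ref{thm:2}(i), and Section~\ref{sec:thm2} proves Theorem~\ref{thm:2}(ii).

\section{Low-degree weight and the common core}\label{sec:core}

Let $H\sim\cG(V,q)$ be the random graph on a vertex set $V$ with edge probability $q\le1/4$. For a set $S$ of pairs let $\chi_S=\prod_{e\in S}(\one_{\{e\in H\}}-q)/\sqrt{q(1-q)}$. For a real function $f$ of $H$ put
\[ \hat f(S)=\E[f\chi_S],\qquad W_k(f)=\sum_{1\le|S|\le k}\hat f(S)^2. \]
Thus $W_k(f)^{1/2}$ is the maximum of $\E[fu]$ over polynomials $u$ of degree at most $k$ in the edge variables with $\E u=0$ and $\E u^2\le1$. Moreover,
\begin{equation}\label{eq:fourier}
\cov\big(f(H),f(H^\epsilon)\big)=\sum_{S\ne\emptyset}(1-\epsilon)^{|S|}\hat f(S)^2=\epsilon\sum_{k\ge1}(1-\epsilon)^kW_k(f).
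\end{equation}

Given an integer $k\ge2$, we always write
\[ \rho=1-1/k,\qquad t=n^{1/3}/k,\qquad r=n^{2/3}/k=kt^2,\qquad L=L(k). \]
The \emph{core} $H_0$ of $H$ is obtained by keeping each edge independently with probability~$\rho$. Given $H_0$, each other pair belongs to $H$ independently with probability
\[ q'=\frac{q}{k(1-\rho q)}. \]
Let $H'$ be a conditionally independent copy of $H$ given $H_0$, and let $\hat\epsilon=q'/q\in[\frac1k,\frac4{3k}]$. As observed in~\cite[\S2]{LP}, $(H,H')$ has the law of $(H,H^{\hat\epsilon})$, and so
\begin{equation}\label{eq:core}
\cov\big(f(H),f(H^{\hat\epsilon})\big)=\cov\big(f(H),f(H')\big)=\var\big(\E[f\mid H_0]\big).
\end{equation}
A one-edge computation shows that the Fourier coefficients of $\E[f\mid H_0]$, with respect to the law of $H_0$, are $(1-\hat\epsilon)^{|S|/2}\hat f(S)$. Since $(1-\hat\epsilon)^k\ge1/9$,
\begin{equation}\label{eq:core2}
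W_k(f)\le9\,W_k\big(\E[f\mid H_0]\big)\le9\cov\big(f(H),f(H')\big).
\end{equation}

The upper bounds follow from the next estimate, proved in \S\ref{sec:upper}. Here $t_0$ is a large constant depending on $\lambda$.

\begin{proposition}\label{prop:weight}
Let $k\ge2$ and $t\ge t_0$. If $f$ is a function of $\cC_1,\ldots,\cC_j$ with $|f|\le1$, then $W_k(f)\lesssim L/t$. If $f$ depends only on their vertex sets, then $W_k(f)\lesssim1/t$.
\end{proposition}

\begin{proof}[Proof of Part~(i) of Theorems~\ref{thm:1} and~\ref{thm:2}]
Since $W_1\le W_2$ and $W_k\le1$, we have $W_k(f)\lesssim kL(k)n^{-1/3}$ for all $1\le k\le n^{1/3}$, and $W_k(f)\le kn^{-1/3}$ for larger $k$. From the definition, $L(k)\le L(1/\epsilon)+|\log(\epsilon k)|$. Hence
\[ W_k(f)\lesssim\frac{L(1/\epsilon)}{\epsilon n^{1/3}}\,(1+\epsilon^2k^2)\qquad\text{for all }k\ge1. \]
Now use~\eqref{eq:fourier} and $\epsilon\sum_{k\ge1}(1-\epsilon)^k(1+\epsilon^2k^2)\le3(1-\epsilon)$. For functions of the vertex sets, the same argument applies without $L$.
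\end{proof}

\section{Components of the subcritical random graph}\label{sec:sub}

We write $|C|$ for the number of vertices of $C$, $\cC(v)$ for the component of $v$, and $(N)_s=N(N-1)\cdots(N-s+1)$. We use three standard facts. The first is the tree-graph bound of Aizenman and Newman~\cite{AN}.

\begin{fact}\label{fact:moments}
Let $T$ be a Galton--Watson tree with binomial or Poisson offspring of mean $1-\theta<1$. Then $\E|T|^b\le(2b-3)!!\,\theta^{1-2b}$ for integers $b\ge1$, where $(-1)!!=1$. By domination, the same holds for $|\cC(v)|$ in $\cG(N,q)$ with $Nq=1-\theta$.
\end{fact}

\begin{fact}\label{fact:cayley}
The sum over all trees on $[N]$ of $\prod_{\{u,v\}\text{ edge}}x_ux_v$ equals $(\prod_vx_v)(\sum_vx_v)^{N-2}$. In particular, in a uniform tree on $s$ labelled vertices, the expected number of vertices at distance $d$ from a given vertex is $(d+1)(s-1)_d/s^d\le d+1$.
\end{fact}

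\begin{fact}\label{fact:disjoint}
Let $(U,U')$ be a uniform pair of disjoint subsets of $[N]$ of sizes $s,s'\ge1$. The correlation between any function of $U$ and any function of $U'$ is at most $\sqrt{ss'/((N-s)(N-s'))}$ in absolute value.
\end{fact}

For the last fact, note that a uniform $(i+1)$-set and a uniform $i$-subset of it have squared maximal correlation $\frac{i(N-i-1)}{(i+1)(N-i)}$. This is the second eigenvalue of the up-down walk on $i$-sets, a lazy Bernoulli--Laplace chain~\cite{DS}. Multiply these values over $s'\le i<N-s$.

\subsection{A tree-valued Markov chain}\label{sec:chain}
Let $k\ge2$ and $1-\frac1k\le\mu\le1-\frac1{4k}$. Write $\pgw(\mu)$ for the Galton--Watson tree with Poisson$(\mu)$ offspring. To \emph{prune} a rooted tree is to delete each edge with probability $1/k$ and keep the component of the root. To \emph{graft} is to attach to each vertex, by new edges, an independent Poisson$(\mu/k)$ number of independent $\pgw(\mu)$ trees.

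Suppose $T\sim\pgw(\mu)$ is pruned to $B$. By Poisson thinning, $B\sim\pgw(\rho\mu)$, and given $B$ the tree $T$ is distributed as the result of grafting on $B$ (cf.\ Aldous and Pitman~\cite{AP}). Hence pruning followed by grafting is a reversible Markov chain with stationary law $\pgw(\mu)$. Let $(T_i)$ be this chain in stationarity.

\begin{proposition}\label{prop:chain}
There are absolute constants $K,c>0$ such that the following hold.
\begin{enumerate}[(i)]
\item For all $m\ge1$, \ $\E\prod_{i=1}^m|T_i|\le k^{-1}\big(Kk^2\log(2+\min\{m,k\})\big)^m$.
\item If $\mu=\rho$ and $K\le m\le k$ is a power of $2$, then $\E\prod_{i=1}^m|T_i|\ge k^{-1}(ck^2\log m)^m$.
\end{enumerate}
\end{proposition}

Vertices keep their identity as the chain runs, so each edge is alive during an interval of times. The edges at the root form a Poisson process. While such an edge is alive, the subtree above it evolves as an independent copy of the stationary chain.

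\begin{proof}[Proof of (i)]
For $1\le b\le\ell$, the expected number of edges at the root that are alive at exactly $b$ of the times $1,\ldots,\ell$ is $\mu w_\ell(b)$, where
\[ w_\ell(\ell)=\rho^{\ell-1},\qquad w_\ell(b)=\rho^{b-1}\Big(\frac2k+\frac{\ell-b-1}{k^2}\Big)\quad(b<\ell). \]
By stationarity, $\pi_\ell(b)=b\,w_\ell(b)/\ell$ is a probability distribution on $\{1,\ldots,\ell\}$. Write $\ell^*=\min\{\ell,k\}$. We have
\begin{equation}\label{eq:pi}
\sum_b\pi_\ell(b)\,b\,e^{b/2k}\le K_1\ell^*,\qquad\text{and}\qquad\sum_{b\le\ell^*/2}\pi_\ell(b)\ge\frac{\ell^*}{18k}\quad\text{if }\ell\ge2,
\end{equation}
for an absolute constant $K_1\ge1$. The first bound is clear for $\ell\le k$. For $\ell>k$ it follows from $\pi_\ell(\ell)=\rho^{\ell-1}$ and $\pi_\ell(b)\le3b\rho^{b-1}/k^2$ for $b<\ell$. The second holds because $\pi_\ell(b)\ge b/(2k\ell^*)$ for $b\le\ell^*/2$.

For $1\le\ell\le m$ define
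\[ c_0=\frac1{108K_1},\qquad\gamma_\ell=\frac{c_0}{k\log(em^*/\ell^*)},\qquad\beta=\frac{\gamma_1}{8k}. \]
The sequence $\gamma_\ell$ is nondecreasing and at most $c_0/k$. We claim that
\begin{equation}\label{eq:super}
\beta+\mu\sum_b\pi_\ell(b)\,\frac{e^{b\gamma_b}-1}b\le\gamma_\ell\qquad(1\le\ell\le m).
\end{equation}
By $e^x-1\le x+x^2e^x$ and~\eqref{eq:pi}, the left side is at most
\[ \beta+\mu\sum_b\pi_\ell(b)\gamma_b+K_1\ell^*\gamma_\ell^2. \]
For $\ell=1$ this is at most $\mu\gamma_1+\gamma_1/(4k)\le\gamma_1$. For $\ell\ge2$ put $x=\log(em^*/\ell^*)\ge1$. If $b\le\ell^*/2$, then
\[ \gamma_\ell-\gamma_b\ge\frac{c_0}k\Big(\frac1x-\frac1{x+\log2}\Big)\ge\frac{c_0}{3kx^2}=\frac{k\gamma_\ell^2}{3c_0}. \]
By~\eqref{eq:pi} and $\mu\ge\frac12$, it follows that
\[ \mu\sum_b\pi_\ell(b)\gamma_b\le\mu\gamma_\ell-\frac{\ell^*\gamma_\ell^2}{108c_0}=\mu\gamma_\ell-K_1\ell^*\gamma_\ell^2. \]
Since $\beta+\mu\gamma_\ell\le\gamma_\ell$, this proves~\eqref{eq:super}.

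Let $u_\ell^{(d)}$ be the expectation of $\exp(\beta\sum_{i\le\ell}|T_i|)$ when only vertices of depth less than $d$ are counted. Then $u_\ell^{(0)}=1$, and the exponential formula for Poisson processes gives
\[ \log u_\ell^{(d+1)}=\beta\ell+\mu\sum_bw_\ell(b)\big(u_b^{(d)}-1\big). \]
By~\eqref{eq:super} and induction on $d$, we get $u_\ell^{(d)}\le e^{\ell\gamma_\ell}$ for all $d$ and all $\ell\le m$. Let $d\to\infty$, and use the AM--GM inequality and $x^m/m!\le e^x-1$:
\[ \E\prod_{i=1}^m|T_i|\le m^{-m}\,\E\Big(\sum_{i=1}^m|T_i|\Big)^m\le\frac{m!}{(\beta m)^m}\big(e^{m\gamma_m}-1\big)\le\frac{me^m}k\,\beta^{-m}. \]
As $\beta^{-1}=8k^2\log(em^*)/c_0$, this is the required bound.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\ft$ range over unordered binary trees with leaves labelled $1,\ldots,m$ and with an extra edge joining a root to the first branch point. Each has $2m-1$ edges. For an edge $e$, let $I_e$ be the smallest interval of integers containing the labels above $e$.

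The product $\prod_i|T_i|$ counts tuples $(x_1,\ldots,x_m)$ with $x_i\in T_i$. We count only those tuples which, together with the root, span a subdivision of some $\ft$ in which $x_i$ is leaf $i$. The path that replaces $e$ has length at least one, and we require it to be alive throughout $I_e$. A vertex that is alive throughout an interval $I$ has a Poisson$(\rho^{|I|})$ number of children alive throughout $I$, since $\mu=\rho$. By the Mecke formula, the expected number of tuples of shape $\ft$ is
\[ \prod_e\sum_{\ell\ge1}\rho^{\ell|I_e|}\ge\prod_e\frac k{4|I_e|}, \]
where we used $|I_e|\le k$. A tuple determines its shape. It therefore suffices to prove
\begin{equation}\label{eq:Z}
Z:=\sum_\ft\prod_e|I_e|^{-1}\ge(c'\log m)^m.
\end{equation}

Let $J$ be the power of $2$ with $\frac14\log_2m<J\le\frac12\log_2m$. For $0\le i<J$, divide $[m]$ into consecutive \emph{$i$-blocks} of length $b_i=2^{i-J+1}m$. Each $b_i$ is a multiple of $J$, and $b_{J-1}=m$. We build $\ft$ by joining trees in pairs, starting from $m$ single leaves. After stage $i$, each $i$-block will contain $y_i=b_i(1-i/J)$ trees.

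At stage $i=1,\ldots,J-1$, in each $i$-block, choose a matching of size $z_i=b_i/J\le y_{i-1}$ between the trees in its left half and those in its right half. Join each matched pair. This leaves $2y_{i-1}-z_i=y_i$ trees in the block. The number of matchings is
\[ \frac{(y_{i-1})_{z_i}^2}{z_i!}\ge\Big(\frac{y_{i-1}^2}{e^2z_i}\Big)^{z_i}, \]
and each join contributes a factor of at least $1/b_i$ to the product in~\eqref{eq:Z}. There are $m/J$ joins at each stage. The total weight of all these choices is thus at least
\[ \prod_{i=1}^{J-1}\bigg[\frac J{4e^2}\Big(\frac{J-i+1}J\Big)^2\bigg]^{m/J}\ge(c''J)^m, \]
by $J!\ge(J/e)^J$ and $J^{1/J}\le2$. Finally, join the remaining $m/J$ trees in one fixed way. This contributes a factor of at least $m^{-m/J}\ge16^{-m}$.

Each $\ft$ is obtained at most $2^m$ times. Indeed, once we know which branch points were made in the final step, the stage of any other branch point is the least $i$ such that its leaves lie in one $i$-block. This proves~\eqref{eq:Z}.
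\end{proof}

\subsection{Sums over components}
Let $k\ge2$ and $t\ge t_0$. Put $q=\rho p$ and $\mu=1-\frac1{4k}$. Since $|np-1|=|\lambda|/(kt)$, we have
\begin{equation}\label{eq:q}
nq\le1-\frac1{2k},\qquad\frac{nq}{1-q}\le\mu,\qquad\frac{nq'}{1-q'}=\frac{nq}{k(1-q)}\le\frac\mu k.
\end{equation}
In particular, $\bin(n,q)$ is stochastically dominated by Poisson$(\mu)$, and $\bin(n,q')$ by Poisson$(\mu/k)$.

\begin{proposition}\label{prop:sum}
Let $H\sim\cG(V,q)$, where $n/2\le|V|\le n$. Let $\varphi(v,C)\in[-2,2]$ be defined for labelled connected graphs $C$ and vertices $v\in C$. Put
\[ \Phi=\sum_{v\in V}\varphi(v,\cC(v)),\qquad\sigma^2=\sum_{v\in V}\E\,\varphi(v,\cC(v))^2. \]
Then $W_k(\Phi)\lesssim Lk^2\sigma^2+k^4$. If $\varphi$ depends on $C$ only through its vertex set, the factor $L$ may be omitted.
\end{proposition}

\begin{proof}
Let $N=|V|$, $\theta=1-Nq\ge1/(2k)$ and $s_1=k^2t$. Call a connected graph \emph{regular} if it is a tree with at most $s_1$ vertices.

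\smallskip\noindent\emph{Step 1: irregular components.}
For $b=1,2$, Fact~\ref{fact:moments} with the fourth moment gives
\[ \E\sum_{C:\,|C|>s_1}|C|^b\lesssim nk^7s_1^{b-5}\le k^{2b}, \]
where the sum is over components of $H$. The expected number of $\ell$-cycles is at most $(1-\theta)^\ell/\ell$. Given that a particular $\ell$-cycle is present, the size of its component is dominated by the total size of $\ell$ independent $\bin(N,q)$ Galton--Watson trees. This total has mean $O(\ell k)$ and second moment $O(\ell^2k^2+\ell k^3)$. Summing over $\ell$ gives $\E\sum_{C\text{ not a tree}}|C|^b\lesssim k^{2b}$ for $b=1,2$.

Let $Y$ be the number of vertices in irregular components, an increasing function of $H$. Given that $C$ is a component, the rest of the graph is $\cG(V\setminus C,q)$. Hence
\[ \E Y^2\le\E\sum_{C\text{ irregular}}|C|^2+(\E Y)^2\lesssim k^4. \]
The irregular components contribute at most $2Y$ to $|\Phi|$, and $W_k^{1/2}$ is a seminorm bounded by the $L^2$ norm. So we may assume from now on that $\varphi$ vanishes on irregular graphs. Define
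\[ F(C)=\sum_{v\in C}\varphi(v,C),\qquad\psi(C)=\Big(\frac1{|C|}\sum_{v\in C}\varphi(v,C)^2\Big)^{1/2}. \]
Then $|F(C)|\le|C|\psi(C)$, $0\le\psi\le2$ and $\sigma^2=\sum_v\E\,\psi(\cC(v))^2$.

By~\eqref{eq:core2} it suffices to bound $\cov(\Phi(H),\Phi(H'))$. Let $P(C)$ be the probability that $C$ is a component of $H$. If $C$ and $C'$ are vertex-disjoint, the probability that they are components of $H$ and $H'$ respectively is $P(C)P(C')\zeta^{|C||C'|}$, where $\zeta=(1-q')/(1-q)$. This is because the two events share only the pairs between $C$ and $C'$, which must be absent from both graphs. Thus $\cov(\Phi(H),\Phi(H'))=\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&=\sum_{C,C'}P(C)P(C')F(C)F(C')\big(\one_{\{C\cap C'=\emptyset\}}\zeta^{|C||C'|}-1\big),\\
\Sigma_2&=\E\sum_{C\cap C'\ne\emptyset}F(C)F(C').
\end{align*}
The last sum is over components $C$ of $H$ and $C'$ of $H'$.

\smallskip\noindent\emph{Step 2: disjoint pairs.}
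For $s\le s_1$, let $\nu_s$ be the expected number of tree components of $H$ of size $s$. Let $F_s(U)$ be the average of $F$ over trees on an $s$-set $U$, and let $\psi_s^2$ be the average of $\psi^2$ over all trees of size $s$. Then $\E F_s(U)^2\le s^2\psi_s^2$ for uniform $U$, and $\sigma^2=\sum_s\nu_ss\psi_s^2$. With $(U,U')$ as in Fact~\ref{fact:disjoint},
\[ \Sigma_1=\sum_{s,s'}\nu_s\nu_{s'}\Big(\kappa_{s,s'}\E[F_s(U)F_{s'}(U')]-\E F_s(U)\,\E F_{s'}(U')\Big), \]
where $\kappa_{s,s'}=\zeta^{ss'}(N-s)_{s'}/(N)_{s'}$. We have $q-q'\le\log\zeta\le q/(1-q)\le1/N$, and therefore
\[ 0\le-\log\kappa_{s,s'}\le ss'\Big(\frac1{N-2s_1}-q+q'\Big)\lesssim\frac{\theta ss'}N. \]
The last step uses $s_1/N\lesssim1/k$, $Nq'\le1/k$ and $1/k\le2\theta$. By Fact~\ref{fact:disjoint}, Cauchy--Schwarz and Fact~\ref{fact:moments},
\begin{align*}
|\Sigma_1|&\lesssim\frac\theta N\Big(\sum_s\nu_ss^2\psi_s\Big)^2+\frac1N\Big(\sum_s\nu_ss^{3/2}\psi_s\Big)^2\\
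&\le\big(\theta\,\E|\cC(v)|^2+\E|\cC(v)|\big)\sigma^2\lesssim k^2\sigma^2.
\end{align*}

\smallskip\noindent\emph{Step 3: intersecting pairs.}
For a vertex $v$, let $B$, $C$, $C'$ now denote its components in $H_0$, $H$, $H'$. Write $\psi=\psi(C)$ and $\psi'=\psi(C')$. Since $B\subseteq C\cap C'$, charging each intersecting pair equally to its common vertices gives
\[ |\Sigma_2|\le\sum_v\E\Big[\frac{|C||C'|}{|B|}\psi\psi'\Big]. \]
Let $X=(|C|-5|B|)_+$ and $X'=(|C'|-5|B|)_+$. By conditional independence given~$H_0$,
\begin{equation}\label{eq:split}
\E\Big[\frac{|C||C'|}{|B|}\psi\psi'\Big]=\E\Big[\frac{\E\big[|C|\psi\mid H_0\big]^2}{|B|}\Big]\le50\,\E\big[|B|\psi\psi'\big]+2\,\E\Big[\frac{XX'}{|B|}\psi\psi'\Big].
\end{equation}

Let $\cE$ be the event that the common vertices of $C$ and $C'$ are exactly those of $B$. Condition on $B$ and on a regular $C$. A pair with exactly one end in $C$, or joining $B$ to $C\setminus B$, is absent from $H_0$, so it lies in $H'$ with probability $q'$. A pair disjoint from $C$ lies in $H'$ with probability $q$. All these pairs are independent.

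Let $C^*$ be the component of $v$ in $H'$ after the vertices of $C\setminus B$ are removed. Explore it breadth-first from $B$. By~\eqref{eq:q}, we may couple so that
\begin{equation}\label{eq:dom}
\text{the exploration tree of $C^*$ embeds in the result of grafting on $B$.}
\end{equation}
The grafted trees have total size of mean at most $4|B|$ and variance at most $64k^2|B|$. The event $\cE$ holds exactly when no edge of $H'$ joins $C^*$ to $C\setminus B$, and then $C'=C^*$. Hence
\[ \P(\cE^c\mid B,C)\le5|B|s_1q',\qquad\E[X'^2\one_\cE\mid B,C]\le64k^2|B|. \]

When $\psi\psi'\ne0$, both $|B|$ and $XX'/|B|$ are at most $s_1^2/|B|$. Use $\psi\psi'\le(\psi^2+\psi'^2)/2$ and the symmetry between $H$ and $H'$. The contribution of $\cE^c$ to the right side of~\eqref{eq:split} is then $O(s_1^3q')\E\psi^2=O(k^2)\E\psi^2$, because $s_1^3=k^3n$ and $q'\le1/(kn)$. In the same way,
\[ \E\Big[\frac{XX'}{|B|}\psi\psi'\one_\cE\Big]\le\E\Big[\frac{X'^2}{|B|}\psi^2\one_\cE\Big]\le64k^2\,\E\psi^2. \]
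It remains to bound $\sum_v\E[|B|\psi\psi'\one_\cE]$.

\smallskip\noindent\emph{Step 4: functions of the vertex set.}
In this case $\psi$ is constant on the trees with a given vertex set. Given its vertex set and that it is a tree, $C$ is uniform, and $B$ is obtained from it by pruning. By Fact~\ref{fact:cayley}, the conditional mean of $|B|$ is at most $\sum_d(d+1)\rho^d=k^2$. So $\E[|B|\psi\psi']\le\E[|B|\psi^2]\le k^2\E\psi^2$, as required.

\smallskip\noindent\emph{Step 5: general functions.}
Fix $v$, and consider the $L^2$ space of the law of $C$ restricted to regular graphs. Define an operator $\sA$ on it by
\[ \langle g_1,\sA g_2\rangle=\E\big[|B|\,g_1(C)g_2(C')\one_\cE\big]. \]
It is symmetric and has a nonnegative kernel.

Let $C_0$ have the law of $C$. Given $C_{i-1}$, let $(B_i,C_i)$ have the conditional law of $(B,C')$ given $C=C_{i-1}$. Then $\langle1,\sA^m1\rangle$ is the expectation of $\prod_{i=1}^m|B_i|$ on the event that $C_0,\ldots,C_m$ are regular and $\cE$ occurs at each step. Each $B_i$ is a pruning of $C_{i-1}$. By~\eqref{eq:dom} and induction, we may couple this process with the chain of \S\ref{sec:chain} so that, on that event, each $C_i$ embeds in $T_i$ as a rooted tree. Hence $\langle1,\sA^m1\rangle\le\E\prod_{i=1}^m|T_i|$.

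Let $m$ be the even integer with $t^4\le2^m<4t^4$, and let
\[ \alpha=2Kk^2\log(2+\min\{m,k\})\asymp Lk^2. \]
For every real $x$ we have $x\le\alpha+\alpha^{1-m}x^m$. By the spectral theorem, $0\le\psi\le2$ and Proposition~\ref{prop:chain}(i),
\[ \langle\psi,\sA\psi\rangle\le\alpha\,\E\psi^2+4\alpha^{1-m}\langle1,\sA^m1\rangle\le\alpha\,\E\psi^2+\frac{4\alpha}{kt^4}. \]
Summing over the at most $n=k^3t^3$ vertices gives $O(Lk^2\sigma^2+k^4L/t)$. Since $L\lesssim t$, the proof is complete.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}

We begin with two estimates for the critical graph $G$.

\begin{lemma}\label{lem:crit}
\begin{enumerate}[(a)]
\item For all $s\ge1$, \ $\P(|\cC_j|<s)\lesssim s^{3/2}/n$.
\item Let $\cA_a$ be the event that $\cC_1$ and $\cC_2$ are trees with $\frac a2n^{2/3}<|\cC_2|<|\cC_1|\le an^{2/3}$. Then $\P(\cA_a)\gtrsim1$.
\end{enumerate}
\end{lemma}

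\begin{proof}
Let $s,s'\lesssim n^{2/3}$. By Stirling's formula, the expected number of tree components of $G$ of size $s$ is
\begin{equation}\label{eq:nu}
\nu_s=\binom nss^{s-2}p^{s-1}(1-p)^{s(n-s)+\binom{s-1}2}\asymp ns^{-5/2}.
\end{equation}
The expected number of ordered pairs of distinct tree components of sizes $s,s'$ is
\[ \nu_s\nu_{s'}\frac{(n-s)_{s'}}{(n)_{s'}}(1-p)^{-ss'}=\nu_s\nu_{s'}\exp\big(O(ss'n^{-4/3})\big). \]

For (a), we may assume that $s$ is an integer and that $s/n^{2/3}$ is small. The number $X$ of tree components with size in $[s,2s]$ has $\E X\asymp ns^{-3/2}$, so $\E X\ge2j$. Also $\var(X)\le\E X+O(s^2n^{-4/3})(\E X)^2$. Chebyshev's inequality gives (a).

For (b), the expected number of pairs of tree components with sizes in the stated range is of order $1$. Given such a pair, the probability that all other components have size at most $\frac a2n^{2/3}$ is at least $\P(|\cC_1|\le\frac a2n^{2/3})$, by monotonicity. This is bounded below, since the limit law of $n^{-2/3}|\cC_1|$ charges every interval $(0,x)$; see~\cite{Aldous,Pittel}. The events obtained from different pairs are disjoint.
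\end{proof}

\subsection{Upper bound: proof of Proposition~\ref{prop:weight}}\label{sec:upper}
Let $H\sim\cG(n,q)$, $q=\rho p$, be the core of $G$. We may write $G=H\cup\{e:U_e\le p'\}$, where $p'=p/(k(1-\rho p))$ and the labels $U_e$ are uniform on $[0,1]$, independent of each other and of $H$.

We explore $G$ one component of $H$ at a time. We maintain a set $D$ of discovered vertices, each of which is open or closed. Initially $D=\emptyset$. Round $i$ has two parts.
\begin{itemize}
\item \emph{Seed.} If the previous search succeeded, let $v_i$ be the vertex it points to. Otherwise, and in the first round, let $v_i$ be a uniform vertex outside $D$. Reveal $v_i$ and its component in $H$, and add the vertices of this component to $D$ as open vertices.
\item \emph{Search.} Let $x$ be the smallest open vertex, and reveal whether $\min_{y\notin D}U_{xy}\le p'$. If so, the search succeeds and points to the minimizer $y$, whose identity is not yet revealed. If not, close $x$ and repeat. If no open vertex remains, the search fails. In that case $D$ is a union of components of $G$; we reveal all labels inside $D$ and call these components \emph{completed}.
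\end{itemize}
We halt after the first round at whose end $|D|>n/2$. Let $\cF_i$ be the information revealed up to the seed part of round $i$, and $\cH_i$ the information at the end of round~$i$. The $\sigma$-field $\cH_0$ is trivial, and both sequences stay constant after halting.

Condition on $\cH_{i-1}$, suppose we have not halted, and let $V=[n]\setminus D$. All edges of $H$ touching $D$ are known, and $H[V]\sim\cG(V,q)$ is independent of the labels. The revealed information is invariant under permutations of $V$. Hence $v_i$ is uniform on $V$ and independent of $H[V]$. Note also that searches do not change the conditional law of $H$.

Let $\tau$ be the first round at whose end $\cC_1,\ldots,\cC_j$ are all completed, with $\tau=\infty$ if there is none. Recall that $r=n^{2/3}/k$.

\begin{lemma}\label{lem:tau}
For $1\le A\le\sqrt t$, \ $\P(\tau>Ar)\lesssim A^{-3}$.
\end{lemma}

\begin{proof}
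It suffices to prove $\P(\tau>3Ar)\lesssim A^{-3}$ when $A\le\sqrt t$ exceeds a large constant. Give the vertices hidden independent uniform marks in $[0,1]$, and after a failed search take the undiscovered vertex with the smallest mark. Let $\delta=A^2n^{-2/3}/10$, let $Q$ be the set of vertices with mark at most $\delta$, and let $D_Q$ be the union of the components of $G$ that meet $Q$. These components are explored first.

By Lemma~\ref{lem:crit}(a), the probability that $Q$ misses one of $\cC_1,\ldots,\cC_j$ is at most
\[ j\,\E e^{-\delta|\cC_j|}\lesssim\delta^{-3/2}/n\lesssim A^{-3}. \]

Let $M=\lceil An^{2/3}\rceil\le n/2$. The usual vertex-by-vertex exploration of $G$ from $Q$ gives
\[ \P(|D_Q|>M)\le\P\big(\bin(n,1-(1-\delta)(1-p)^M)>M\big). \]
The mean of this binomial is at most
\[ n\delta+nMp-n\tbinom M2p^2+n\tbinom M3p^3\le M+n^{1/3}\Big(\frac{A^2}{10}+2|\lambda|A-\frac{A^2}3\Big)\le M-\frac{A^2n^{1/3}}5, \]
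and its variance is at most $M$. So $\P(|D_Q|>M)\lesssim A^{-3}$ by Chebyshev's inequality.

The number of rounds spent on $D_Q$ is the number of components of $H$ inside it. This is at most $|Q|$ plus the number of edges of a fixed spanning forest of $G[D_Q]$ that are missing from $H$. Given $G$ and $Q$ with $|D_Q|\le M$, the latter is dominated by $\bin(M,1/k)$. We have $\E|Q|\le Ar/10$ and $M/k\le Ar+1$. By Chebyshev's inequality, the sum exceeds $3Ar$ with probability $O(1/(Ar))$. This is $O(A^{-3})$, since $r\ge t^2\ge A^4$.
\end{proof}

Let $f$ be as in Proposition~\ref{prop:weight}. On $\{\tau\le i\}$, it agrees with its value on the $j$ largest components completed by round $i$, which is $\cH_i$-measurable. Hence
\begin{equation}\label{eq:approx}
\big\|f-\E[f\mid\cH_{\lfloor Ar\rfloor}]\big\|_2^2\le4\,\P(\tau>Ar)\lesssim A^{-3}\qquad(1\le A\le\sqrt t).
\end{equation}

Let $u$ be a polynomial of degree at most $k$ in the edges of $H$, with $\E u=0$ and $\E u^2\le1$. By~\eqref{eq:core2}, it suffices to show that $\E[fu]\lesssim\sqrt{L/t}$. Put $R=\lfloor r\sqrt t\rfloor$ and $\Delta_i=\E[f\mid\cF_i]-\E[f\mid\cH_{i-1}]$. Since $\E[u\mid\cH_i]=\E[u\mid\cF_i]$, the increments of $f$ during searches are orthogonal to $u$. With~\eqref{eq:approx}, this gives
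\begin{equation}\label{eq:mart}
\E[fu]=\sum_{i\le R}\E[\Delta_iu]+O(t^{-3/4}).
\end{equation}

Condition on $\cH_{i-1}$, and suppose we have not halted; otherwise $\Delta_i=0$. Then $\Delta_i=\varphi(v_i,\cC(v_i))$ for a function $\varphi$ with $|\varphi|\le2$, where $\cC(v_i)$ is the component in $H[V]$. In the notation of Proposition~\ref{prop:sum}, under the conditional law,
\[ \E\Phi=0,\qquad\sigma^2=|V|\,\E[\Delta_i^2\mid\cH_{i-1}],\qquad\E[\Delta_iu\mid\cH_{i-1}]=|V|^{-1}\E[\Phi u\mid\cH_{i-1}]. \]
After the conditioning, $u$ is still a polynomial of degree at most $k$ in the edges of $H[V]$. Proposition~\ref{prop:sum} therefore yields
\[ \big|\E[\Delta_iu\mid\cH_{i-1}]\big|\lesssim\Big(k\sqrt{L/n}\;\E[\Delta_i^2\mid\cH_{i-1}]^{1/2}+\frac{k^2}n\Big)\,\E[u^2\mid\cH_{i-1}]^{1/2}. \]
Taking expectations and using Cauchy--Schwarz,
\[ |\E[\Delta_iu]|\lesssim k\sqrt{L/n}\,\|\Delta_i\|_2+k^2/n. \]

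The $\Delta_i$ are orthogonal, so $\sum_{i\le r}\|\Delta_i\|_2\le\sqrt r$. By~\eqref{eq:approx}, for $1\le A\le\sqrt t$,
\[ \sum_{Ar<i\le2Ar}\|\Delta_i\|_2\lesssim\sqrt{Ar}\,A^{-3/2}. \]
Summing over dyadic $A$ gives $\sum_{i\le R}\|\Delta_i\|_2\lesssim\sqrt r$. Since $k^2r/n=1/t$, we conclude from~\eqref{eq:mart} that
\[ \E[fu]\lesssim k\sqrt{Lr/n}+Rk^2/n+t^{-3/4}\lesssim\sqrt{L/t}. \]

Finally, suppose $f$ depends only on the vertex sets. The partition of $[n]$ into components of $G$ is determined by the corresponding partition for $H$ and by the labels. So $\varphi(v,C)$ depends on $C$ only through its vertex set, and $L$ may be omitted throughout. \qed

\subsection{Lower bound: proof of Theorem~\ref{thm:1}, Part~(ii)}
Let $f=\one_{\{|\cC_1|>an^{2/3}\}}$ and $k=\max\{1,\lfloor1/(4\epsilon)\rfloor\}$. Then $k\asymp1/\epsilon$, $k\le n^{1/3}/4$ and $(1-\epsilon)^k\gtrsim1-\epsilon$. By~\eqref{eq:fourier} it suffices to show that $W_k(f)\gtrsim kn^{-1/3}$. Let $u$ be the number of paths in $G$ with between $1$ and $k$ edges. It is a polynomial of degree $k$, so $W_k(f)\ge\cov(f,u)^2/\var(u)$.

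The variance is at most the sum of $p^{|E(\gamma)\cup E(\gamma')|}$ over pairs of such paths $\gamma,\gamma'$ that share an edge. Since $(np)^\ell\lesssim1$ for $\ell\le k$, the choices of $\gamma$ have total weight $O(nk)$. Suppose $\gamma'$ consists of $i\ge1$ maximal runs of edges of $\gamma$ and $i+1$ complementary stretches, of which the two outer ones may be empty. There are at most $(k+1)^{3i+1}$ choices for the endpoints of the runs and the lengths of the stretches. Each of the $i-1$ inner stretches has one fewer free vertex than edges. Hence
\[ \var(u)\lesssim nk\sum_{i\ge1}(k+1)^{3i+1}n^{1-i}\lesssim nk^5. \]

Write $\partial_eg(G)=g(G+e)-g(G-e)$. Expanding in the Fourier basis gives
\[ \cov(f,u)=p(1-p)\sum_e\int_0^1\E\big[\partial_ef(G)\,\partial_eu(G^\eta)\big]\,d\eta. \]
Here $\partial_ef\ge0$, and $\partial_eu$ counts the paths through $e$ in $G+e$. Therefore $\E[\partial_eu(G^\eta)\mid G]\ge(1-\eta)^k\partial_eu(G)$, and
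\[ \cov(f,u)\gtrsim\frac1{nk}\sum_e\E[\partial_ef\,\partial_eu]. \]

On the event $\cA_a$, each of the $\asymp n^{4/3}$ pairs $e=xy$ with $x\in\cC_1$ and $y\in\cC_2$ has $\partial_ef=1$. For such a pair, $\partial_eu$ is at least the product of the sizes of the balls of radius $\lfloor(k-1)/2\rfloor$ around $x$ and $y$. Given $\cA_a$ and their vertex sets, $\cC_1$ and $\cC_2$ are independent uniform trees with $\gtrsim k^2$ vertices. By Fact~\ref{fact:cayley}, each ball has expected size $\gtrsim k^2$. With Lemma~\ref{lem:crit}(b), we get $\cov(f,u)\gtrsim n^{1/3}k^3$. Thus
\[ W_k(f)\gtrsim\frac{n^{2/3}k^6}{nk^5}=kn^{-1/3}. \]
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}

Part~(i) was deduced from Proposition~\ref{prop:weight} in Section~\ref{sec:core}. For Part~(ii), we may assume that $L(1/\epsilon)$ exceeds a large constant, since otherwise Theorem~\ref{thm:1}(ii) applies. Let $k=\lfloor1/\epsilon\rfloor$. Then $k$ and $t$ are large, and $L\asymp L(1/\epsilon)$.

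Let $G_0$ be the core of $G$. The covariance~\eqref{eq:fourier} decreases with the noise, and $\hat\epsilon\ge1/k\ge\epsilon$. By~\eqref{eq:core}, it suffices to find a function $f$ of $\cC_1$ with $|f|\le1$ and
\begin{equation}\label{eq:goal}
\var\big(\E[f\mid G_0]\big)\gtrsim L/t.
\end{equation}
Indeed, the left side is convex in $f$, so we may then take $f$ to be $\pm1$-valued and pass to $(1+f)/2$.

\subsection{A weight on trees that survives the noise}
Let $m$ be the largest power of~$2$ not exceeding $\min\{k,\sqrt{\log t}\}$. Then $m$ is large and $\log m\asymp L$. Put $s_2=k^2m^3$.

Consider the chain of \S\ref{sec:chain} with $\mu=\rho$, on isomorphism classes of rooted trees. Let $T\sim\pgw(\rho)$ be pruned to $B\sim\pgw(\rho^2)$, and let $\sS g(B)=\E[g(T)\mid B]$. The transition operator of the chain is $\sR=\sS^*\sS$. Let $\sD$ be multiplication by $|T|^{1/2}\one_{\{|T|\le s_2\}}$.

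\begin{lemma}\label{lem:phi}
There is a function $\varphi\ge0$, supported on trees with at most $s_2$ vertices, such that
\[ \E\varphi(T)^2=1,\qquad\|\varphi\|_\infty^2\le kt,\qquad\Lambda:=\|\sS\sD\varphi\|_2^2\gtrsim Lk^2. \]
\end{lemma}

\begin{proof}
The operator $\sA=\sD\sR\sD$ is positive semidefinite, and its norm is at most $s_2$ on both $L^2$ and $L^\infty$. Let $M_i=\langle\sD1,\sA^i\sD1\rangle$. Then $M_0\le\E|T|=k$ and
\[ M_{m-1}=\E\prod_{i=1}^m|T_i|\one_{\{|T_i|\le s_2\}}. \]
By Fact~\ref{fact:moments}, removing the indicators increases this by at most
\[ m\,\E\big[|T|^m\one_{\{|T|>s_2\}}\big]\le m\,s_2^{-m}(4m)^{2m}k^{4m-1}=m(16/m)^mk^{2m-1}\le k^{2m-1}. \]
Proposition~\ref{prop:chain}(ii) now gives $M_{m-1}\ge\frac12k^{2m-1}(c\log m)^m\ge k^{2m-1}$.

Let $\varphi_0=\sA^{m/2-1}\sD1$ and $\varphi=\varphi_0/\|\varphi_0\|_2$. The sequence $(M_i)$ is log-convex, so
\[ \Lambda=\langle\varphi,\sA\varphi\rangle=\frac{M_{m-1}}{M_{m-2}}\ge\Big(\frac{M_{m-1}}{M_0}\Big)^{1/(m-1)}\gtrsim k^2\log m. \]
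Moreover, $\|\varphi_0\|_\infty^2\le s_2^{m-1}$ and $\|\varphi_0\|_2^2=M_{m-2}\ge k^{2m-1}/s_2$. Hence $\|\varphi\|_\infty^2\le km^{3m}\le kt$.
\end{proof}

\subsection{Lower bound: proof of Theorem~\ref{thm:2}, Part~(ii)}
We first compare the pieces of a uniform tree with $T\sim\pgw(\rho)$.

\begin{lemma}\label{lem:pieces}
Take a uniform tree on $N\asymp n^{2/3}$ labelled vertices and keep each edge with probability $\rho$. Let $C(v)$ be the resulting component of $v$, rooted at $v$. If $g,g'\ge0$ are supported on rooted trees with at most $s_2$ vertices, then
\begin{align*}
\E\sum_vg(C(v))&\asymp r\,\E\big[|T|g(T)\big],\\
\E\sum_v\sum_{w\notin C(v)}g(C(v))g'(C(w))&\asymp r^2\,\E\big[|T|g(T)\big]\,\E\big[|T|g'(T)\big].
\end{align*}
\end{lemma}

\begin{proof}
Fix a labelled tree with $s$ vertices. Contract it to a vertex of weight $s/k$ and apply Fact~\ref{fact:cayley}. This shows that it is a component with probability
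\[ N^{2-N}\rho^{s-1}\,\frac sk\,(N-\rho s)^{N-s-1}. \]
Now fix two disjoint trees of sizes $s,s'$, and let $S=s+s'$. After contraction, the edge between them has weight $ss'/k$, which exceeds the product of their weights by $\rho ss'/k$. By deletion--contraction on this edge, the total weight of the spanning trees is
\[ \frac{ss'}{k^2}(N-\rho S)^{N-S}+\frac{\rho ss'}k\cdot\frac Sk(N-\rho S)^{N-S-1}=\frac{ss'}{k^2}N(N-\rho S)^{N-S-1}. \]
Both trees are components with probability $N^{2-N}\rho^{S-2}$ times this quantity.

A rooted tree $\ft$ with $s$ vertices has $(N)_s/|\aut\ft|$ labelled copies, and
\[ \P(T=\ft)=\rho^{s-1}e^{-\rho s}/|\aut\ft|. \]
For $g=\one_\ft$ and $g'=\one_{\ft'}$, the two expectations in the lemma are therefore
\[ \frac{Ns}k\,\P(T=\ft)\,\Xi_\rho(s)\qquad\text{and}\qquad\frac{N^2ss'}{k^2}\,\P(T=\ft)\P(T=\ft')\,\Xi_\rho(S), \]
where
\[ \Xi_x(s)=\frac{(N)_s}{N^s}\Big(1-\frac{xs}N\Big)^{N-s-1}e^{xs}. \]
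Let $s\le2s_2$. Stirling's formula gives $\Xi_1(s)\asymp1$. Also $\partial_x\log\Xi_x(s)=s(s(1-x)+1)/(N-xs)$. Integrating over $x\in[\rho,1]$ gives
\[ |\log\Xi_\rho(s)-\log\Xi_1(s)|\lesssim\frac{s_2^2}{k^2N}\lesssim\frac{m^6}{t^2}\lesssim1. \]
Since $N/k\asymp r$, the lemma follows by linearity.
\end{proof}

Let $E_0$ contain each pair of vertices independently with probability $\rho$, independently of $(G,G_0)$. Let $C(v)$ and $B(v)$ be the components of $v$ in $G\cap E_0$ and $G_0\cap E_0$, rooted at $v$. Let $\cB$ be the event that $\cC_1$ is a tree with $\frac12n^{2/3}<|\cC_1|\le n^{2/3}$. By Lemma~\ref{lem:crit}(b), $\P(\cB)\gtrsim1$.

Take $\varphi$ from Lemma~\ref{lem:phi} and put $h=\sS\sD\varphi$, extended by zero to graphs that are not trees. Define
\[ \psi_v=\one_\cB\one_{\{v\in\cC_1\}}\frac{\varphi(C(v))}{|C(v)|^{1/2}},\qquad h_v=h(B(v)), \]
and
\[ Y=\sum_v\psi_v^2,\qquad X=\E\Big[\sum_v\psi_vh_v\;\Big|\;G,E_0\Big]. \]
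Given $(G,E_0)$, the tree $B(v)$ is a pruning of $C(v)$ whenever $\psi_v\ne0$. Hence $X=\sum_v\psi_v\cdot(\sR\sD\varphi)(C(v))$.

Given $\cB$ and its vertex set, $\cC_1$ is a uniform tree. Lemma~\ref{lem:pieces} gives
\[ \E X\asymp r\,\langle\sD\varphi,\sR\sD\varphi\rangle=\Lambda r,\qquad\E[XY]\lesssim\Lambda r\,(r+\|\varphi\|_\infty^2)\lesssim\Lambda r^2. \]
In the second estimate, pairs of vertices in distinct components of $G\cap E_0$ are handled by the lemma, and a single component contributes at most $\|\varphi\|_\infty^2\le kt\le r$ to $Y$. As $X\ge0$, there is a constant $K_2$ with $\E[X\one_{\{Y>K_2r\}}]\le\frac12\E X$. The vector
\[ \Psi=(K_2r)^{-1/2}\,\one_{\{Y\le K_2r\}}\,(\psi_v)_{v\in[n]} \]
is a function of $(\cC_1,E_0)$, has Euclidean norm at most $1$, and satisfies
\begin{equation}\label{eq:corr}
\E\sum_v\Psi_vh_v\gtrsim\Lambda\sqrt r.
\end{equation}

Next we bound $\E h_v^2$. The graph $G_0\cap E_0$ is distributed as $\cG(n,\rho^2p)$, and $\rho^2p\le1/n$. For a rooted tree $\ft$ with $s\le s_2$ vertices, and $B\sim\pgw(\rho^2)$,
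\begin{align*}
\frac{\P(B(v)\cong\ft)}{\P(B=\ft)}&=(n-1)_{s-1}\,p^{s-1}(1-\rho^2p)^{s(n-s)+\binom{s-1}2}e^{\rho^2s}\\
&\le\exp\big((np-1)(1-\rho^2)s+O(1)\big).
\end{align*}
This is $O(1)$, because $|np-1|(1-\rho^2)s_2\le2|\lambda|m^3/t$. Since $h$ is supported on such trees, $\sum_v\E h_v^2\lesssim n\Lambda$. Each $h_v$ is a function of $(G_0,E_0)$, so Cauchy--Schwarz and~\eqref{eq:corr} give
\[ \sum_v\E\Big[\E[\Psi_v\mid G_0,E_0]^2\Big]\gtrsim\frac{\Lambda^2r}{n\Lambda}\gtrsim\frac{Lk^2r}n=\frac Lt. \]

On the other hand, $\Psi_v$ vanishes outside the event $\cB\cap\{v\in\cC_1\}$. This event is independent of $E_0$, and by~\eqref{eq:nu} it has probability $O(n^{-1/3})$. By Cauchy--Schwarz again,
\[ \sum_v\E\Big[\E[\Psi_v\mid E_0]^2\Big]\lesssim n^{-1/3}\sum_v\E\Psi_v^2\le\frac1{kt}. \]
Since $k$ is large, we may subtract the last two bounds. It follows that there is a fixed value of $E_0$ for which $\Psi$, now a function of $\cC_1$ alone, satisfies
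\begin{equation}\label{eq:vector}
\sum_v\var\big(\E[\Psi_v\mid G_0]\big)\gtrsim L/t.
\end{equation}

It remains to turn $\Psi$ into a scalar function. We use the Gaussian rounding from Rietz's proof of Grothendieck's inequality~\cite{Rietz}. Let $Z$ be an independent standard Gaussian vector in $\R^n$, and let $f_Z=\|\Psi\|\sgn\langle Z,\Psi\rangle\in[-1,1]$. Then $\E_Z[Z_vf_Z]=\sqrt{2/\pi}\,\Psi_v$. For each fixed $G_0$, apply Bessel's inequality for the orthonormal system $(Z_v)$ to the function $Z\mapsto\E[f_Z\mid G_0]-\E f_Z$, where these two expectations are taken with $Z$ fixed. Averaging over $G_0$ gives
\[ \E_Z\var\big(\E[f_Z\mid G_0]\big)\ge\frac2\pi\sum_v\var\big(\E[\Psi_v\mid G_0]\big). \]
By~\eqref{eq:vector}, some value of $Z$ gives a function $f_Z$ of $\cC_1$ satisfying~\eqref{eq:goal}. \qed

\end{document}
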